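\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{$G$-families of $2\times2$ matrices detect the trivial
handlebody-knot and determine the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a handlebody-knot of any genus is nontrivial if and only
if it has a nontrivial coloring by the $G$-family of quandles formed by
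the $2\times2$ matrices over some prime field.
We also construct a cocycle of the $G$-family $SL(2;\F_p)$ whose
invariants, as $p$ varies, determine the volume of a hyperbolic
handlebody-knot, and hence its exterior up to finitely many
possibilities.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Colorings by quandles \cite{Joyce,Matveev}, together with their
refinements by cocycles \cite{CJKLS}, are among the most computable
invariants of knots.
Embeddings of a handlebody in $S^3$, called \textit{handlebody-knots},
have a diagrammatic calculus due to Ishii \cite{Ishii}.
Ishii, Iwakiri, Jang and Oshiro \cite{IIJO} extracted from this calculus
the notion of a $G$-family of quandles, and defined colorings and
cocycle invariants of handlebody-knots.
Using one family, the plane $\F_3^2$ with the action of $SL(2;\F_3)$,
they distinguished many of the handlebody-knots tabulated in
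\cite{IKMS}.
Their computation also shows that this family does not separate $5_1$,
$6_4$, $6_8$ or $6_{10}$ from the trivial handlebody-knot.
One would like to know what is detected by families of this concrete
kind, built from matrices of a fixed size, when the prime is allowed to
vary.

Our first result is that they detect knottedness in every genus.
Let $\mathsf{M}(\F_p)$ be the set of $2\times2$ matrices over $\F_p$
with the operations
\[ x*^{(a,b)}y=a^{-1}(x-y)b+y\qquad(a,b\in GL(2;\F_p)). \]
We show that a handlebody-knot is nontrivial if and only if it has a
nontrivial $\mathsf{M}(\F_p)$-coloring for some $p$
(Theorem~\ref{thm:detection}).
Such primes then have positive lower density, and under the generalized
Riemann hypothesis one of them has polynomially many digits in the size
of a diagram.
The underlying topological statement is that a compact submanifold of
$S^3$ with connected boundary is a handlebody as soon as its second
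homology vanishes for all coefficient systems which are tensor products
of two systems of rank two (Theorem~\ref{thm:homology}).

For knots, detection by matrices of bounded size is the theorem of
Kronheimer and Mrowka \cite{KM}, and Kuperberg \cite{Kuperberg} reduced
it modulo primes.
In higher genus the existence of an irreducible representation says
nothing, since a free group has many.
Twisted homology and linear colorings of handlebody-knots have been
computed and applied in \cite{INO,Murao}.
The separability of peripheral subgroups \cite{LongNiblo} can be used to
show that some finite family detects a given nontrivial handlebody-knot,
but it gives no bound on the dimension of the family; compare
\cite{SilverWilliams} for knots.
Here the dimension is always four.
We obtain the homology class from totally geodesic surfaces, an idea
which goes back to Johnson and Millson \cite{JohnsonMillson}.
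The new point is that, for tensor product coefficients, these classes
can be glued across all essential annuli, although the hyperbolic
structures themselves cannot.
Essential tori are treated with the theorem of Zentner \cite{Zentner} on
splicing.

Our second result concerns cocycle invariants.
The group $SL(2;\F_p)$ is a $G$-family of quandles over itself, and we
give it an explicit $2$-cocycle $\theta_p$.
We show that the invariants $\Phi_{\theta_p}(H)$, for all but finitely
many $p$, determine the volume of a hyperbolic handlebody-knot $H$
(Theorem~\ref{thm:volume}).
Thus only finitely many exteriors occur among hyperbolic
handlebody-knots with the same invariants.

Inoue and Kabaya \cite{InoueKabaya} expressed the volume of a hyperbolic
link by a cocycle of an infinite quandle, and versions over finite
fields are studied in \cite{Yanagida}.
Liu \cite{Liu} showed, assuming a conjecture on $p$-adic regulators,
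that the volume of a closed hyperbolic $3$-manifold is determined by all
finite quotients of its group.
We use only the groups $SL(2;\F_p)$, together with fundamental classes,
and need no conjecture.
The shape of $\theta_p$ is modeled on the cocycles which Nosaka
\cite{Nosaka,NosakaIII} obtained from invariant multilinear forms and
related to triple cup products.
The passage from finite fields to number fields adapts the
local--global arguments for algebraic $K$-theory found in
\cite{BGK,CGZ}.
We do not obtain a complete invariant or a criterion for chirality, and
we do not treat handlebody-links with several components.

The two families are introduced in Section~\ref{sec:families}, and their
colorings are interpreted topologically in Section~\ref{sec:colorings}.
Section~\ref{sec:homology} contains the construction of the twisted
homology class, from which the detection theorem is deduced in
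Section~\ref{sec:detection}.
The cocycle is defined in Section~\ref{sec:cocycle}, and the volume is
recovered in Section~\ref{sec:volume}.

\section{Two $G$-families of quandles}
\label{sec:families}

We recall the definitions of \cite{IIJO}.
Let $G$ be a group with identity $e$.
A \textit{$G$-family of quandles} is a non-empty set $X$ with binary
operations $*^g$ ($g\in G$) such that $x*^gx=x$ and
\begin{equation}\label{eq:axioms}
\begin{gathered}
x*^ey=x,\qquad x*^{gh}y=(x*^gy)*^hy,\\
(x*^gy)*^hz=(x*^hz)*^{h^{-1}gh}(y*^hz).
\end{gathered}
\end{equation}
The \textit{associated quandle} is $Q=X\times G$ with
$(x,g)*(y,h)=(x*^hy,h^{-1}gh)$.
An \textit{$X$-set} is a non-empty set $Y$ with maps
$*^g:Y\times X\to Y$ satisfying \eqref{eq:axioms} for $x\in Y$ and
$y,z\in X$.
We write $y*(x,g)$ for $y*^gx$.

We use the following form of the generalized Alexander construction.
Let $G$ act on a group $N$ from the right by automorphisms.
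Put $L=G\ltimes N$, so that $x^g=g^{-1}xg$, and let $r:L\to G$ be the
projection.
We identify the set $X=N$ with $G\backslash L$ by $x\mapsto Gx$, and
denote the resulting right action of $L$ on $X$ by $x\cdot l$.
Define
\[ \iota(x,g)=x^{-1}gx\in L,\qquad
x*^gy=x\cdot\iota(y,g)=(xy^{-1})^gy. \]
Note that $\iota(x,g)$ is the only element of $r^{-1}(g)$ which fixes
$x\in X$.

\begin{proposition}\label{prop:family}
For $x\in X$, $g,h\in G$ and $q,q'\in X\times G$, we have
\[ \iota(x,gh)=\iota(x,g)\iota(x,h),\qquad
\iota(q*q')=\iota(q')^{-1}\iota(q)\iota(q'). \]
The set $X$ is a $G$-family of quandles, and every non-empty right
$L$-set is an $X$-set by $y*q=y\cdot\iota(q)$.
\end{proposition}

\begin{proof}
The first equality is clear.
If $q=(x,g)$ and $q'=(y,h)$, both sides of the second equality fix
$x*^hy$ and project to $h^{-1}gh$, so they agree.
The two equalities give \eqref{eq:axioms} for every right $L$-set, and
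$x*^gx=x$ holds because $\iota(x,g)$ fixes $x$.
\end{proof}

For a field $k$, we single out two cases.
\begin{itemize}
\item
The family $\mathsf{M}(k)$.
Here $G=GL(2;k)\times GL(2;k)$, and $N$ is the vector space $V$ of
$2\times2$ matrices, with $x^{(a,b)}=a^{-1}xb$.
This is a linear family in the sense of \cite[Proposition~2.3]{IIJO}.
The group $L$ is the subgroup $B(k)$ of $GL(4;k)$ consisting of the
matrices $\left(\begin{smallmatrix}a&x\\0&b\end{smallmatrix}\right)$
with $2\times2$ blocks.
\item
The family $\mathsf{S}(k)$.
Here $G=SL(2;k)$ acts on $N=G$ by conjugation.
The map $gx\mapsto(g,gx)$ identifies $L$ with $G\times G$, and the
subgroup $G$ with the diagonal.
\end{itemize}

\section{Colorings and flat sections}
\label{sec:colorings}

Let $H$ be a handlebody-knot of positive genus, with exterior $E$ and
group $G_H=\pi_1(E)$.
Put $\Sigma=\partial E$.
By Waldhausen's theorem \cite{Waldhausen}, $H$ is the trivial
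handlebody-knot if and only if $E$ is a handlebody.
Let $D$ be a diagram of a trivalent spine $K$ of $H$, with oriented
edges.
A counterclockwise quarter turn of the orientation gives the normal
orientation of each arc.
At a crossing $\chi$, we denote the over-arc by $\chi_3$ and the
under-arcs by $\chi_1,\chi_2$, where the normal of $\chi_3$ points away
from $\chi_1$.

An \textit{$X$-coloring} $C$ assigns an element
$C(\alpha)=(x_\alpha,g_\alpha)\in Q$ to each arc $\alpha$ so that the
following hold.
\begin{itemize}
\item At each crossing, $C(\chi_2)=C(\chi_1)*C(\chi_3)$.
\item At each vertex, the three elements $x_\alpha$ agree, and the
clockwise product of the three elements $g_\alpha^{\pm1}$ is $e$.
The exponent is $1$ for an incoming arc and $-1$ for an outgoing arc.
\end{itemize}
The $g_\alpha$ are the images of the Wirtinger generators $m_\alpha$
under a homomorphism $\rho:G_H\to G$.
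We write $\Col_X(D;\rho)$ for the set of colorings with given $\rho$.
A coloring is \textit{trivial} if all the $x_\alpha$ are equal.
An \textit{$X_Y$-coloring} assigns in addition an element of an $X$-set
$Y$ to each region, so that crossing an arc $\alpha$ in the normal
direction changes the color $y$ to $y*C(\alpha)$.

From now on, $X$ is a family as in Proposition~\ref{prop:family}.
For a homomorphism $\varphi:G_H\to L$ and a right $L$-set $Z$, let
$Z_\varphi$ be the associated flat bundle over $E$ with fiber $Z$.

We regard $S^3$ as the suspension of the sphere which carries $D$, take
the north pole as the base point, and take $H$ to be a thin neighborhood
of $K$.
Let $W_-$ be the intersection of $E$ with the union of the vertical
segments from $K$ to the south pole.
Define $W_+$ in the same way with the north pole.
Both $E-W_-$ and $E-W_+$ are simply connected.
We always trivialize $Z_\varphi$ over $E-W_-$.
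Parallel transport through $W_-$ beneath an arc $\alpha$, in the normal
direction, is then the action of $\varphi(m_\alpha)$.

\begin{lemma}\label{lem:sections}
\begin{itemize}
\item[(1)]
The $X$-colorings of $D$ correspond bijectively to the pairs
$(\varphi,s)$ of a homomorphism $\varphi:G_H\to L$ and a flat section
$s$ of $X_\varphi$ over $\Sigma$, with
$\varphi(m_\alpha)=\iota(C(\alpha))$.
The coloring is trivial if and only if $s$ extends to a flat section
over $E$.
\item[(2)]
For the $X$-set $Y=L$, the extensions of an $X$-coloring to an
$X_Y$-coloring correspond bijectively to the flat sections of
$L_\varphi$ over $E-W_+$.
In particular, they exist.
\end{itemize}
\end{lemma}

\begin{proof}
(1)
The complex $W_-$ meets $\Sigma$ in a copy of $K$ running along the
bottom of $H$, and in one meridian at each undercrossing.
Hence a flat section over $\Sigma$ is a collection of elements
$x_\alpha\in X$ which agree at the vertices and satisfy
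\[ x_\alpha\cdot\varphi(m_\alpha)=x_\alpha,\qquad
x_{\chi_2}=x_{\chi_1}\cdot\varphi(m_{\chi_3}). \]
The first equality says that
$\varphi(m_\alpha)=\iota(x_\alpha,g_\alpha)$ with
$g_\alpha=r\varphi(m_\alpha)$.
The second equality and the Wirtinger relations for $r\varphi$ are then
the coloring conditions.
Conversely, for any coloring the elements $\iota(C(\alpha))$ satisfy the
Wirtinger relations by Proposition~\ref{prop:family}.
A flat section over $E$ is a constant on $E-W_-$ which is fixed by all
the $\varphi(m_\alpha)$.
This proves the last assertion.

(2)
A flat section over $E-W_+$ is constant on the vertical column over each
region.
Passing beneath $\alpha$ multiplies its value by $\iota(C(\alpha))$, so
it gives a coloring of the regions.
Both objects are determined by the value on one column, and this value
is arbitrary for flat sections because $E-W_+$ is simply connected.
\end{proof}

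\begin{proposition}\label{prop:linear}
For $X=\mathsf{M}(k)$ and $\rho:G_H\to G$, there is a bijection
\[ \Col_X(D;\rho)\cong V\times H_2(E;V_\rho) \]
which takes the trivial colorings onto $V\times\{0\}$.
\end{proposition}

\begin{proof}
Move the base point to $\Sigma$, and let $P$ be the image of
$\pi_1(\Sigma)$ in $G_H$.
By Lemma~\ref{lem:sections}, a coloring is a pair $(\varphi,x)$, where
$\varphi$ lifts $\rho$ and $\varphi(P)\subset x^{-1}Gx$.
It is trivial if and only if $\varphi(G_H)\subset x^{-1}Gx$.
For fixed $x\in V$, the map $\varphi\mapsto x\varphi x^{-1}$ identifies
these $\varphi$ with the crossed homomorphisms $G_H\to V_\rho$ which
vanish on $P$.
Since $\Sigma$ is connected, these form the group
$H^1(E,\Sigma;V_\rho)$, which is $H_2(E;V_\rho)$ by Poincar\'e duality.
\end{proof}

\section{A twisted homology class}
\label{sec:homology}

In this section $V$ is the space of complex $2\times2$ matrices.
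Let $\mathcal{M}$ be the class of compact connected $3$-manifolds which
embed in $S^3$ and have non-empty connected boundary.
Each $M\in\mathcal{M}$ is irreducible and has $H_2(M;\Z)=0$.
By the genus of $M$ we mean that of $\partial M$, and we count the ball
among the handlebodies.

\begin{theorem}\label{thm:homology}
If $M\in\mathcal{M}$ is not a handlebody, then there is a homomorphism
$\rho:\pi_1(M)\to GL(2;\C)\times GL(2;\C)$ with $H_2(M;V_\rho)\neq0$.
\end{theorem}

We prepare four lemmas for the proof.
Let $\Gamma\subset GL(V)$ be the group of the maps $x\mapsto axb^{-1}$
with $a,b\in GL(2;\C)$.
It contains all non-zero scalars.
A \textit{$\Gamma$-system} is a flat bundle with fiber $V$ and structure
group $\Gamma$.
The group $GL(2;\C)\times GL(2;\C)$ is a central extension of $\Gamma$
by $\C^\times$, and $H^2(M;\C^\times)=0$ for $M\in\mathcal{M}$.
Hence every $\Gamma$-system on $M$ has the form $V_\rho$.
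We call $M$ \textit{visible} if it has a $\Gamma$-system $\cV$ with
$H_2(M;\cV)\neq0$.
We have to show that every $M\in\mathcal{M}$ other than a handlebody is
visible.

\begin{lemma}\label{lem:disk}
Suppose that $M\in\mathcal{M}$ is not a handlebody and that $\partial M$
is compressible.
Then there is $M_1\in\mathcal{M}$ of smaller genus, not a handlebody,
such that $M$ is visible if $M_1$ is.
\end{lemma}

\begin{proof}
Cut $M$ along a compressing disk.
As $M\subset S^3$, the disk separates $M$ if and only if its boundary
separates $\partial M$.
So we obtain one or two members of $\mathcal{M}$ of smaller genus.
At least one of them, say $M_1$, is not a handlebody.
The manifold $M$ retracts onto $M_1$.
If we pull back a $\Gamma$-system by the retraction, the second homology
of $M_1$ injects into that of $M$.
\end{proof}

We need the following two theorems from gauge theory.
The group of every nontrivial knot in $S^3$ has a non-abelian
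representation in $SU(2)$ \cite{KM}.
The same is true for the fundamental group of the splice of two
nontrivial knots, that is, the union of their exteriors glued so that
meridians and longitudes are interchanged \cite{Zentner}.

\begin{lemma}\label{lem:torus}
Suppose that $M\in\mathcal{M}$ has incompressible boundary and contains
an incompressible torus $T$, possibly parallel to the boundary.
Then $M$ is visible, or there are $M'\in\mathcal{M}$, not a handlebody,
and a map $f:M\to M'$ which restricts to a homeomorphism
$\partial M\to\partial M'$ and is not injective on fundamental groups.
\end{lemma}

\begin{proof}
We take $T$ in the interior of $M$.
One side $M_1$ of $T$ in $S^3$ misses $\partial M$, and so lies in $M$.
It is not a solid torus.
Hence the other side is a solid torus $U$, and $M_1$ is the exterior of
a nontrivial knot.
Let $\mu,\lambda\subset T$ be the meridian and the longitude of this
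knot, and put $M_2=M\cap U$.

We first show that $M$ is visible if some $\sigma:\pi_1(M)\to SU(2)$ is
non-abelian on $\pi_1(M_1)$.
Take $\rho=(\sigma,\sigma)$, which acts on $V$ by conjugation.
With coefficients in $V_\rho$, duality and Schur's lemma give
\[ H_3(M,T)\cong H^0(M_1)\oplus H^0(M_2,\partial M)\cong\C\oplus0. \]
On the other hand, $H_2(T)\cong H^0(T)$ has dimension at least two,
because $\sigma(\pi_1(T))$ is diagonalizable.
Hence $H_2(T)\to H_2(M)$ is non-zero.

Suppose that $H_1(T;\Z)\to H_1(M_2;\Z)$ is injective.
Choose a non-abelian representation $\pi_1(M_1)\to SU(2)$, and conjugate
it so that $\pi_1(T)$ goes to the diagonal circle.
Since the circle is a divisible group, this character of $H_1(T;\Z)$
extends to $H_1(M_2;\Z)$.
We obtain $\sigma$ as above, and $M$ is visible.

Suppose that $H_1(T;\Z)\to H_1(M_2;\Z)$ is not injective.
Its kernel lies in the kernel $\Z\mu$ of $H_1(T;\Z)\to H_1(U;\Z)$, so
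$\mu$ has finite order in $H_1(M_2;\Z)$.
Form $M'$ by attaching to $M_2$ a solid torus with meridian $\lambda$,
and let $K'$ be the core of this solid torus.
The same filling turns $U$ into $S^3$, so $M'\in\mathcal{M}$.
The identity of $T$ extends to a map from $M_1$ to the attached solid
torus.
This gives a map $f:M\to M'$ which is the identity on $M_2$ and kills
$\lambda\neq1$.
If $M'$ is not a handlebody, we are done.

Suppose finally that $M'$ is a handlebody.
Its genus is positive, as $M$ is not a ball.
There are handlebody-knots of every positive genus whose exteriors have
incompressible boundary \cite{Myers}.
We embed $M'$ in $S^3$ as one of them.
Then $\partial M'$ is incompressible on both sides in the exterior $E'$
of $K'$, and so $K'$ is a nontrivial knot.
The meridian of $K'$ is $\lambda$.
Its longitude is $\mu$, since $\mu$ has finite order in $H_1(E';\Z)$.
Therefore $M_1\cup_TE'$ is a splice of nontrivial knots, and it contains
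$M$.
Let $\sigma$ be a non-abelian $SU(2)$-representation of its fundamental
group.
If $\sigma$ were abelian on $\pi_1(M_1)$, it would kill $\lambda$, hence
$\pi_1(E')$, hence $\mu$, and hence $\pi_1(M_1)$.
This is impossible, so $M$ is visible.
\end{proof}

We turn to the case in which $M\in\mathcal{M}$ is not a ball, has
incompressible boundary, and contains no incompressible torus.
Then its genus is at least two.
We use the characteristic submanifold theorem
\cite{JacoShalen,Johannson} and Thurston's uniformization theorem for
pared manifolds \cite{Morgan}.
They give a finite, possibly empty, family of disjoint essential annuli
which cut $M$ into pieces of the following types.
\begin{itemize}
\item[(a)]
A solid torus.
\item[(b)]
An $I$-bundle over a compact surface with negative Euler characteristic,
which meets the annuli exactly in its vertical boundary.
\item[(c)]
A piece which, after removal of the annuli, has a complete hyperbolic
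metric of finite volume with totally geodesic boundary.
The annuli correspond to the cusps.
\end{itemize}
The base in (b) has non-empty boundary, since an $I$-bundle over a
closed surface with negative Euler characteristic does not belong to
$\mathcal{M}$.

We may assume that each annulus has a piece of type (a) on exactly one
side.
To see this, replace each annulus by two parallel copies, and then
discard the annuli which have solid tori on both sides.
A union of solid tori formed in this way is Seifert fibered and
$\pi_1$-injective in $M$.
It is therefore a solid torus, for otherwise its boundary would give an
incompressible torus.

Put $u^t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ for
$t\in\C$, and let $\gamma^t\in\Gamma$ be the map $x\mapsto u^txu^{-t}$.
We write $\gamma=\gamma^1$, and $\mathbf{1}\in V$ for the identity
matrix.
For a piece $P$, let $A_P\subset\partial P$ be the union of its annuli.
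If $A$ is an annulus with oriented core $c$ and $\cV$ is a local system
on $A$, then the elements of $H_1(A;\cV)$ are uniquely written as
$c\otimes v$, where $v$ is a vector fixed by the holonomy of $c$.

\begin{lemma}\label{lem:piece}
Let $P$ be a piece of type (b) or (c).
There are a $\Gamma$-system $\cV_P$ on $P$ and a non-zero class
$z_P\in H_2(P,A_P;\cV_P)$ with the following property.
For each component $A$ of $A_P$, each orientation of its core $c$, and
each $t\in\C^\times$, the fiber over a point of $c$ has a
$\Gamma$-trivialization in which the holonomy of $c$ is $\gamma$ and the
component of $\partial z_P$ in $H_1(A;\cV_P)$ is $c\otimes t\mathbf{1}$.
\end{lemma}

\begin{proof}
We map $PSL(2;\C)$ to $\Gamma$ by sending $g$ to
$x\mapsto gx\bar g^{-1}$.
Let $\Pi_0\subset\mathbb{H}^3$ be the plane over the real axis,
co-oriented toward $\operatorname{Im}z>0$.
The stabilizer of this co-oriented plane is $PSL(2;\R)$, which fixes
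$\mathbf{1}$.
Hence
\[ n(g\Pi_0)=g\bar g^{-1} \]
defines an equivariant map from co-oriented planes to $V$.
Taking $g=\operatorname{diag}(i,-i)$, we see that reversing the
co-orientation changes the sign of $n$.

In case (c), let $\cV_P$ be given by the holonomy of the hyperbolic
metric.
The boundary planes of the universal cover, co-oriented outward, define
a flat section $n$ of $\cV_P$ over $P\cap\partial M$.

In case (b), give the interior of the base a complete hyperbolic metric
of finite area.
Its holonomy takes values in the isometry group of $\Pi_0$, which is the
stabilizer of the underlying plane in $PSL(2;\C)$.
This defines $\cV_P$.
Since $P$ is orientable, a loop reverses the co-orientation of $\Pi_0$
exactly when it interchanges the two ends of the fiber $I$.
So the two co-orientations of $\Pi_0$ again define a flat section $n$
over $P\cap\partial M$.

In both cases we orient $P\cap\partial M$ as a part of $\partial P$, and
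let $z_P$ be the class of the relative cycle
$(P\cap\partial M)\otimes n$.

Consider a component $A$ of $A_P$.
Put the corresponding cusp at $\infty$ in the upper half-space.
After a conjugation, the holonomy of $c$ is $z\mapsto z+1$, and the two
adjacent boundary planes lie over $\operatorname{Im}z=0$ and
$\operatorname{Im}z=m$, co-oriented downward and upward respectively.
Here $m>0$ in case (c) and $m=0$ in case (b).
The values of $n$ on these planes are $-\mathbf{1}$ and $u^{2im}$.
The two curves of $\partial A$ receive opposite orientations from
$P\cap\partial M$.
Hence the component of $\partial z_P$ on $A$ is
\[ \pm c\otimes(u^{2im}+\mathbf{1})=\pm c\otimes2u^{im}. \]
The holonomy of $c$ on $V$ is $\gamma$.
The map $x\mapsto\pm\frac t2\,xu^{-im}$ lies in $\Gamma$, commutes with
$\gamma$, and takes $\pm2u^{im}$ to $t\mathbf{1}$.
This gives the required trivialization.
It also shows that $z_P\neq0$ if $A_P\neq\emptyset$.

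If $A_P=\emptyset$, then $P=M$ is of type (c).
The kernel of $H_2(\partial M;\cV_P)\to H_2(M;\cV_P)$ is the image of
$H_3(M,\partial M;\cV_P)\cong H^0(M;\cV_P)$.
So $z_P=0$ would imply that $n$ extends to a flat section over $M$.
If we move one boundary plane to $\Pi_0$, this says that the whole
holonomy group fixes $\mathbf{1}$, and therefore lies in $PSL(2;\R)$.
This is impossible, because the universal cover of $M$ is the convex
hull of the limit set and has non-empty interior.
\end{proof}

\begin{lemma}\label{lem:annuli}
Suppose that $M\in\mathcal{M}$ is not a ball, has incompressible
boundary, and contains no incompressible torus.
Then $M$ is visible.
\end{lemma}

\begin{proof}
If there are no annuli, this is Lemma~\ref{lem:piece}.
Otherwise, let $U$ be a piece of type (a), with annuli
$A_1,\ldots,A_k$.
We orient their cores $c_i$ so that each represents $\xi^d$, where $\xi$
generates $\pi_1(U)$ and $d\geq1$.
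We have $(k,d)\neq(1,1)$, since the annuli are not parallel to
$\partial M$.
We define a $\Gamma$-system $\cV_U$ and numbers $t_i\in\C^\times$ as
follows.
\begin{itemize}
\item
If $k\geq2$, let $\xi$ have holonomy $\gamma^{1/d}$, and choose the
$t_i$ with $\sum_it_i=0$.
Then $\mathbf{1}$ is a flat section over $U$.
\item
If $k=1$, let $\xi$ have holonomy $e^{2\pi i/d}\gamma^{1/d}$, and put
$t_1=1$.
Since $d\geq2$, this holonomy does not have the eigenvalue $1$, and so
$H_1(U;\cV_U)=0$.
\end{itemize}
In both cases each $c_i$ has holonomy $\gamma$, and
\begin{equation}\label{eq:balance}
\sum_ic_i\otimes t_i\mathbf{1}=0\quad\text{in }H_1(U;\cV_U).
\end{equation}

Along each $A_i$, we glue $\cV_U$ to the system $\cV_P$ of the adjacent
piece by the trivialization of Lemma~\ref{lem:piece} with $t=t_i$.
The result is a $\Gamma$-system $\cV$ on $M$.
Let $\mathcal{U}$ be the union of the pieces of type (a).
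By excision, $z=\sum_Pz_P$ is a non-zero element of
$H_2(M,\mathcal{U};\cV)$.
Its boundary in $H_1(\mathcal{U};\cV)$ vanishes by \eqref{eq:balance}.
Hence $z$ is the image of a non-zero element of $H_2(M;\cV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Suppose that there is a counterexample, and let $g$ be the least genus
of one.
Let $M$ be any counterexample of genus $g$.
By Lemma~\ref{lem:disk}, its boundary is incompressible, and by
Lemma~\ref{lem:annuli}, it contains an incompressible torus.
Thus Lemma~\ref{lem:torus} gives a map $f:M\to M'$, where $M'$ has genus
$g$ and is not a handlebody.
Since $f$ has degree one, duality shows that
$f_*:H_2(M;f^*\cV)\to H_2(M';\cV)$ is onto for every $\Gamma$-system
$\cV$.
Hence $M'$ is again a counterexample of genus $g$.

We repeat this process and take doubles along the boundaries.
We obtain an infinite sequence of degree one maps between closed
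orientable Haken manifolds.
Each map is surjective on fundamental groups.
None is injective, because a manifold is a retract of its double.
By a theorem of Rong \cite{Rong}, all but finitely many manifolds in an
infinite sequence of degree one maps between closed orientable Haken
manifolds are homeomorphic to each other.
Their groups are residually finite \cite{Hempel}, hence Hopfian.
This is a contradiction.
\end{proof}

\section{Detection of the trivial handlebody-knot}
\label{sec:detection}

\begin{theorem}\label{thm:detection}
For a diagram $D$ of a handlebody-knot $H$, the following conditions are
equivalent.
\begin{itemize}
\item[(1)] $H$ is nontrivial.
\item[(2)] $D$ has a nontrivial $\mathsf{M}(\C)$-coloring.
\item[(3)] $D$ has a nontrivial $\mathsf{M}(\F_p)$-coloring for every
$p$ in a set of primes of positive density.
\item[(4)] $D$ has a nontrivial $\mathsf{M}(\F_p)$-coloring for some
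prime $p$.
\end{itemize}
If these conditions and the generalized Riemann hypothesis hold, then
the prime in (4) can be chosen with $\log p$ bounded by a universal
polynomial in the number of arcs of $D$.
\end{theorem}

\begin{proof}
If $H$ is nontrivial, then $E\in\mathcal{M}$ is not a handlebody.
So (1) implies (2) by Theorem~\ref{thm:homology} and
Proposition~\ref{prop:linear}.

For each arc $\alpha$, take as unknowns the entries of $x_\alpha$, of
the two matrices forming $g_\alpha$, of their inverses, and of one more
matrix $t_\alpha$.
Fix an arc $\alpha_0$.
The coloring conditions, the equations defining the inverses, and the
equation
\[ \sum_\alpha\operatorname{tr}\bigl(t_\alpha(x_\alpha-x_{\alpha_0})\bigr)=1 \]
form a polynomial system over $\Z$ of degree at most three.
It is solvable in a field $k$ if and only if $D$ has a nontrivial
$\mathsf{M}(k)$-coloring.
A complex solution yields a solution in a number field $F$, by the
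Nullstellensatz.
The latter can be reduced modulo all but finitely many of the primes
which split completely in $F$.
So (2) implies (3), and clearly (3) implies (4).

If $H$ is trivial, then $\pi_1(\Sigma)\to G_H$ is onto, and every flat
section over $\Sigma$ extends over $E$.
So (4) implies (1) by Lemma~\ref{lem:sections}.

For the last assertion we follow Kuperberg and use the theorem of Koiran
\cite{Koiran} in the form of \cite[Theorem~3.3]{Kuperberg}.
Under the generalized Riemann hypothesis, an integer polynomial system
with a complex solution has a solution modulo a prime $p$ such that
$\log p$ is polynomially bounded in the numbers of unknowns and
equations and in the logarithms of the degrees and coefficients.
\end{proof}

In the notation of \cite{IIJO}, the theorem says that $H$ is trivial if
and only if, for $X=\mathsf{M}(\F_p)$ and every $p$, all entries of
$\#\Col_X^{\rm hom}(H)$ equal $p^4$.
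It can also be stated in terms of the numbers of homomorphisms to finite
groups, which are used for tabulation in \cite{IKMS}.

\begin{corollary}\label{cor:count}
A handlebody-knot $H$ of genus $g$ is trivial if and only if
$\#\Hom(G_H,\Lambda)=(\#\Lambda)^g$ for $\Lambda=GL(2;\F_p)$ and for
$\Lambda=B(\F_p)$, for all primes $p$.
\end{corollary}

\begin{proof}
The group of the trivial handlebody-knot is free of rank $g$, so the
condition is necessary.
Let $G=GL(2;\F_p)\times GL(2;\F_p)$.
The lifts of $\rho:G_H\to G$ to $B(\F_p)$ correspond to crossed
homomorphisms $G_H\to V_\rho$.
Put $h^i=\dim H^i(E;V_\rho)$.
Since $\chi(E)=1-g$, the crossed homomorphisms form a space of dimension
$4-h^0+h^1=4g+h^2$.
Therefore
\[ \#\Hom(G_H,B(\F_p))\geq p^{4g}\,\#\Hom(G_H,G), \]
with equality if and only if $H^2(E;V_\rho)=0$ for all $\rho$.
The condition in the corollary forces equality.
By the pairing $\operatorname{tr}(xy)$, the dual of $V_\rho$ is obtained
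by interchanging the two components of $\rho$.
Hence $H_2(E;V_\rho)=0$ for all $\rho$ and all $p$, and $H$ is trivial by
Proposition~\ref{prop:linear} and Theorem~\ref{thm:detection}.
\end{proof}

Neither a single finite family nor a solvable one could play the role of
the families $\mathsf{M}(\F_p)$.

\begin{proposition}\label{prop:sharp}
Let $X$ be a family as in Proposition~\ref{prop:family}, and suppose
that $L$ is finite or solvable.
In every positive genus there is a nontrivial handlebody-knot all of
whose $X$-colorings are trivial.
\end{proposition}

\begin{proof}
If $L$ is finite, let $K_0$ be a nontrivial $(a,b)$-torus knot with $ab$
prime to $\#L$.
If $L$ is solvable, let $K_0$ be a nontrivial knot with trivial
Alexander polynomial, so that the commutator subgroup of its group is
perfect.
In both cases every homomorphism from the group of $K_0$ to $L$ has
abelian image, generated by the image of a meridian.
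Let $H$ be a neighborhood of the wedge of $K_0$ with $g-1$ small
unknotted loops.
Then $G_H$ is the free product of the group of $K_0$ with a free group,
so $H$ is nontrivial.
The image of $\pi_1(\Sigma)$ contains a meridian of $K_0$ and the free
factor.
Hence $\pi_1(\Sigma)$ and $G_H$ have the same image under every
$\varphi:G_H\to L$, and Lemma~\ref{lem:sections} applies.
\end{proof}

\section{A cocycle}
\label{sec:cocycle}

We recall from \cite{IIJO} that a \textit{$2$-cocycle} with values in an
abelian group $A$ is a map $\theta:Y\times Q^2\to A$ satisfying
\begin{gather}
\theta(y,(x,g),(x,h))=0,\label{eq:c1}\\
\theta(y,(x,gh),q)=\theta(y,(x,g),q)+\theta(y*(x,g),(x,h),q),
\label{eq:c2}\\
\theta(y,q,(x,gh))=\theta(y,q,(x,g))+\theta(y*(x,g),q*(x,g),(x,h)),
\label{eq:c3}
\end{gather}
and $T_1-T_2+T_3=0$, where
\begin{align*}
T_1&=\theta(y,q_2,q_3)-\theta(y*q_1,q_2,q_3),\\
T_2&=\theta(y,q_1,q_3)-\theta(y*q_2,q_1*q_2,q_3),\\
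T_3&=\theta(y,q_1,q_2)-\theta(y*q_3,q_1*q_3,q_2*q_3).
\end{align*}
For an $X_Y$-coloring $C$, put
\[ \theta(D;C)=\sum_\chi\epsilon(\chi)\,
\theta(C(R_\chi),C(\chi_1),C(\chi_3)). \]
Here $\epsilon(\chi)$ is the sign of the crossing $\chi$, and $R_\chi$
is the region at $\chi$ from which the normals of both $\chi_1$ and
$\chi_3$ point away.
The multiset $\Phi_\theta(H)$ of the values $\theta(D;C)$ is an
invariant of $H$ \cite[Theorem~5.5]{IIJO}.

Let $X$ be a family as in Proposition~\ref{prop:family}, and let $Y=L$.
We denote the basis element of $\Z[X]$ corresponding to $x$ by $[x]$.
Let $I_L\subset\Z[L]$ and $I_X\subset\Z[X]$ be the kernels of the
augmentations.
Let
\[ A=(I_L\otimes I_L\otimes I_X)_L \]
be the group of coinvariants for the diagonal right action.
For $q_i=(x_i,g_i)$ and $l_i=\iota(q_i)$, we define
\begin{equation}\label{eq:theta}
\theta(y,q_1,q_2)=(1-l_2^{-1})\otimes y(1-l_1)\otimes([x_1]-[x_2])\in A.
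\end{equation}

\begin{lemma}\label{lem:cocycle}
The map $\theta$ is a $2$-cocycle.
\end{lemma}

\begin{proof}
Equality \eqref{eq:c1} is clear.
Put $l=\iota(x,g)$ and $l'=\iota(x,h)$.
Then \eqref{eq:c2} follows from $1-ll'=(1-l)+l(1-l')$.
For \eqref{eq:c3}, let $q=q_1$ and $b=y(1-l_1)$.
The last term of \eqref{eq:c3} is
\[ (1-l'^{-1})\otimes bl\otimes([x_1]-[x])l
=(l^{-1}-l'^{-1}l^{-1})\otimes b\otimes([x_1]-[x]), \]
because $l$ fixes $x$.
Adding $\theta(y,q_1,(x,g))$ gives $\theta(y,q_1,(x,gh))$.

Finally, put $a=1-l_3^{-1}$.
Using Proposition~\ref{prop:family} and $x_2\cdot l_2=x_2$, we find
\begin{align*}
T_1&=a\otimes(b-bl_2)\otimes([x_2]-[x_3]),\\
T_2&=a\otimes b\otimes([x_1]-[x_3])
-a\otimes bl_2\otimes([x_1\cdot l_2]-[x_3]),\\
T_3&=a(1-l_2^{-1})\otimes b\otimes([x_1]-[x_2])\\
&=a\otimes b\otimes([x_1]-[x_2])
-a\otimes bl_2\otimes([x_1\cdot l_2]-[x_2]).
\end{align*}
Hence $T_1+T_3=T_2$.
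\end{proof}

We realize $BG\to BL$ as the covering with fiber $X=G\backslash L$, and
write $H_3(L,G)$ for the third homology of the pair $(BL,BG)$, formed
with the mapping cylinder.
In a pair $(\varphi,s)$ as in Lemma~\ref{lem:sections}, the homomorphism
$\varphi$ gives a map $E\to BL$, and $s$ is a lift of its restriction to
$\Sigma$.
So a coloring $C$ determines a map $(E,\Sigma)\to(BL,BG)$.
Let $[C]\in H_3(L,G)$ be the image of the fundamental class.

\begin{proposition}\label{prop:class}
There is an injective homomorphism $j:H_3(L,G)\to A$, independent of
$H$, such that $\theta(D;C)=j([C])$ for every $X_Y$-coloring $C$.
\end{proposition}

\begin{proof}
Let $\alpha\in H^1(BL;I_L)$ be the coboundary of a $\Z[L]$-valued
$0$-cochain with augmentation $1$.
Let $\beta\in H^1(BL,BG;I_X)$ be the coboundary of a $\Z[X]$-valued
$0$-cochain with augmentation $1$ which agrees over $BG$ with the
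tautological flat section.
Put
\[ j_0(\xi)=(\alpha\cup\alpha\cup\beta)\cap\xi
\in H_0(L;I_L\otimes I_L\otimes I_X)=A. \]
The chain complex of $BL$ with coefficients in $\Z[X]$ is the chain
complex of $BG$.
It maps onto the chain complex of $BL$, with kernel the complex with
coefficients in $I_X$.
This gives an isomorphism $H_3(L,G)\cong H_2(L;I_X)$, which is the cap
product with $\beta$ up to sign.
Let $J$ be an $L$-module which is free over $\Z$.
Up to sign, the cap product with $\alpha$ is the connecting homomorphism
$H_n(L;J)\to H_{n-1}(L;I_L\otimes J)$.
It is injective for $n\geq1$, because $\Z[L]\otimes J$ is a free module.
Hence $j_0$ is injective.

We compute $j_0([C])$ in $E$ by intersection theory.
Let $s_+$ be the flat section of $L_\varphi$ over $E-W_-$ with the
constant value $1$ in our trivialization.
Let $s_-$ be the flat section over $E-W_+$ given by the colors of the
regions.
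Each is a discontinuous lift of the constant section $1$ of $\Z$.
Thus the pullback of $\alpha$ is Poincar\'e dual to $W_-$ labeled by the
jumps of $s_+$, and also to $W_+$ labeled by the jumps of $s_-$, with a
sign which depends only on conventions.

A point of $W_-\cap W_+$ lies both below and above $K$.
So $W_-\cap W_+$ consists of one vertical segment at each crossing
$\chi$, running between the two strands.
Along this segment, $W_-$ is the sheet hanging from the over-strand, and
$W_+$ is the sheet rising from the under-strand.
They are transverse, and the induced orientation of the segment is
determined by $\epsilon(\chi)$.

Put $y=C(R_\chi)$, $q_1=C(\chi_1)$ and $q_2=C(\chi_3)$.
We use the trivialization on the side of $W_-$ which contains $R_\chi$.
Transporting $s_+$ back from the other side of $W_-$ gives $l_2^{-1}$,
so the jump of $s_+$ is $1-l_2^{-1}$.
The jump of $s_-$ across $W_+$ is $y-yl_1$.
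The section $s$ has the value $x_1$ at the lower end of the segment and
$x_2$ at the upper end.
So $\beta$ takes the value $[x_1]-[x_2]$ on the segment oriented
downward.
The contribution of $\chi$ to $j_0([C])$ is therefore
$\pm\epsilon(\chi)\theta(y,q_1,q_2)$, with a sign independent of $\chi$,
$C$ and $D$.
We take $j=\pm j_0$ accordingly.
\end{proof}

Let $\theta_p$ be the cocycle \eqref{eq:theta} for $X=\mathsf{S}(\F_p)$.
For a closed connected oriented $3$-manifold $M$, put
\[ \Omega_p(M)=\{\sigma_*[M]\mid\sigma:\pi_1(M)\to SL(2;\F_p)\}
\subset H_3(SL(2;\F_p)). \]
We denote the double of $E$ by $DE$.

\begin{corollary}\label{cor:double}
The invariant $\Phi_{\theta_p}(H)$ determines the set $\Omega_p(DE)$.
\end{corollary}

\begin{proof}
Put $G=SL(2;\F_p)$.
The pair $(BL,BG)$ is homotopy equivalent to $BG\times BG$ with its
diagonal.
The difference of the two projections defines a homomorphism
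$\delta:H_3(L,G)\to H_3(G)$.
A map from $(E,\Sigma)$ to this pair consists of two maps $E\to BG$
which agree on $\Sigma$, that is, of a map $DE\to BG$.
The homomorphism $\delta$ sends the image of $[E,\Sigma]$ to the image
of $[DE]$.
By Lemma~\ref{lem:sections}, every map $DE\to BG$ arises up to homotopy
from an $X_Y$-coloring.
Hence $\Omega_p(DE)$ is the set of the elements $\delta j^{-1}(a)$ with
$a\in\Phi_{\theta_p}(H)$.
\end{proof}

\section{The volume}
\label{sec:volume}

Fix an odd prime $\ell$.
Cohomology of schemes is \'etale cohomology, and $\Z_\ell(2)$ denotes
the second Tate twist of the $\ell$-adic integers.
We regard $SL(2;R)$ as a subgroup of the stable group $SL(R)$.
We use the following facts.
\begin{itemize}
\item[(K1)]
For commutative $\Z[1/\ell]$-algebras $R$, the second \'etale Chern
class gives homomorphisms
\[ c:H_3(SL(R);\Z)\to H^1(\Spec R;\Z_\ell(2)) \]
which are natural in $R$ \cite{Soule}.
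\item[(K2)]
If $R=F$ is a number field, the kernel of $c$ is a torsion group.
Indeed, $H_3(SL(F);\Q)\cong K_3(F)\otimes\Q$, the group $K_3(F)$ is
finitely generated, and the Chern class is injective on it modulo
torsion \cite{Levine,MerkurjevSuslin}.
\item[(K3)]
The volume $\Vol(\sigma)$ of a representation
$\sigma:\pi_1(M)\to SL(2;\C)$ of a closed oriented $3$-manifold is the
value on $\sigma_*[M]$ of a homomorphism $H_3(SL(\C);\Z)\to\R$, a
multiple of the Borel regulator (see \cite[Section~2]{Liu}).
\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $Z$ be a geometrically connected affine scheme of finite type over
$\F_p$, where $p\neq\ell$, and let $\xi\in H^1(Z;\Z_\ell(2))$.
Then the element $z^*\xi\in H^1(\F_p;\Z_\ell(2))$ is the same for all
$z\in Z(\F_p)$.
\end{lemma}

\begin{proof}
For a finite extension $\F_q$, the restriction
$H^1(\F_p;\Z_\ell(2))\to H^1(\F_q;\Z_\ell(2))$ is injective, because the
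Galois group of $\F_q$ has no non-zero invariants in $\Z_\ell(2)$.
So we may extend the field.
Over a suitable $\F_q$, two given points are joined by a chain of images
of smooth geometrically connected curves, in which consecutive curves
meet at images of rational points.
It is therefore enough to treat such a curve $B$.
With $\bar B=B\otimes\overline{\F}_q$, we have an exact sequence
\[ 0\to H^1(\F_q;\Z_\ell(2))\to H^1(B;\Z_\ell(2))\to
H^1(\bar B;\Z_\ell(2))^{\rm Frob}. \]
The group $H^1(\bar B;\Z_\ell)$ is torsion-free.
By Weil's theorem, the eigenvalues of the geometric Frobenius on it have
absolute value $q^{1/2}$ or $q$.
None of them equals $q^2$, so the last term vanishes.
Thus the class on $B$ is pulled back from $\F_q$.
\end{proof}

We regard $\overline{\Q}$ as a subfield of $\C$.

\begin{proposition}\label{prop:arithmetic}
Let $M$ and $M'$ be closed connected oriented $3$-manifolds such that
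$\Omega_p(M)\subset\Omega_p(M')$ for all but finitely many primes $p$.
For every $\sigma:\pi_1(M)\to SL(2;\overline{\Q})$, there is
$\sigma':\pi_1(M')\to SL(2;\overline{\Q})$ such that
\[ \sigma_*[M]=\sigma'_*[M']\quad\text{in }H_3(SL(\overline{\Q});\Q). \]
In particular, $\Vol(\sigma)=\Vol(\sigma')$.
\end{proposition}

\begin{proof}
Let $\mathcal{R}$ be the affine scheme over $\Z$ of homomorphisms from
$\pi_1(M')$ to $SL(2)$.
Choose a point $\sigma_i$ on each of the connected components of
$\mathcal{R}\otimes\overline{\Q}$, where $i=1,\ldots,k$.
Let $F$ be a number field over which $\sigma$, the components and the
$\sigma_i$ are defined.
Let $\cO$ be the ring of integers of $F$ with a sufficiently divisible
multiple of $\ell$ inverted.
Then $\sigma$ is defined over $\cO$, and $\mathcal{R}\otimes\cO$ is a
disjoint union of schemes $Z_1,\ldots,Z_k$ with geometrically connected
fibers and with $\sigma_i\in Z_i(\cO)$ \cite[9.7.7]{EGA}.
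Put
\[ \eta_i=\sigma_*[M]-\sigma_{i*}[M']\in H_3(SL(\cO);\Z). \]
Suppose that no $\sigma_i$ has the required property.
Then each $\eta_i$ has infinite order in $H_3(SL(F);\Z)$.
By (K1) and (K2), each $c(\eta_i)$ has infinite order.

We first find primes modulo which all the $c(\eta_i)$ are non-zero.
Let $\Delta$ be the \'etale fundamental group of $\Spec\cO$, let
$\kappa:\Delta\to\Z_\ell^\times$ be the cyclotomic character, and put
$\Delta_0=\ker\kappa$.
Represent $c(\eta_i)$ by a continuous cocycle $f_i:\Delta\to\Z_\ell(2)$.
Since $\Delta/\Delta_0$ is abelian, $H^1(\Delta/\Delta_0;\Z_\ell(2))$ is
annihilated by $\kappa(\tau)^2-1$ for each $\tau\in\Delta$.
As $\kappa$ has infinite image, it is a torsion group.
Hence the restriction of $f_i$ to $\Delta_0$ is a non-zero homomorphism.
These finitely many homomorphisms take values in a torsion-free abelian
group, so there is $\tau\in\Delta_0$ with $f_i(\tau)\neq0$ for all $i$.
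Choose $n$ such that no $f_i(\tau)$ is divisible by $\ell^n$.

Modulo $\ell^n$, the maps $f_1,\ldots,f_k,\kappa$ define a homomorphism
from $\Delta$ to a finite group
$(\Z/\ell^n)^k\rtimes(\Z/\ell^n)^\times$.
By the Chebotarev density theorem, there are infinitely many primes
$\mathfrak{p}$ of $\cO$ of degree one which have a Frobenius element
with the same image as $\tau$.
Let $\F_p$ be the residue field of such a prime.
Its Galois group acts trivially on $\Z_\ell(2)/\ell^n$.
Hence the image of $c(\eta_i)$ in
$H^1(\F_p;\Z_\ell(2)/\ell^n)\cong\Z/\ell^n$ is $f_i(\tau)\neq0$.
Denoting reduction modulo $\mathfrak{p}$ by a tilde, we conclude that
\begin{equation}\label{eq:different}
c(\tilde\sigma_*[M])\neq c(\tilde\sigma_{i*}[M'])
\qquad(i=1,\ldots,k).
\end{equation}

We choose $\mathfrak{p}$ so that $\Omega_p(M)\subset\Omega_p(M')$.
Then $\tilde\sigma_*[M]=\omega_*[M']$ for some
$\omega\in\mathcal{R}(\F_p)$.
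The point $\omega$ lies on the fiber $Z$ of some $Z_i$ over
$\mathfrak{p}$, and so does $\tilde\sigma_i$.
Apply $c$ to the image of $[M']$ under the universal representation over
the coordinate ring of $Z$.
This gives a class $\xi\in H^1(Z;\Z_\ell(2))$ whose values at $\omega$
and $\tilde\sigma_i$ are $c(\omega_*[M'])$ and
$c(\tilde\sigma_{i*}[M'])$.
They are equal by Lemma~\ref{lem:rigid}, which contradicts
\eqref{eq:different}.
The assertion on volumes follows from (K3).
\end{proof}

A handlebody-knot of genus at least two is \textit{hyperbolic} if its
exterior has a hyperbolic metric with totally geodesic boundary.
The volume of this metric is the \textit{volume} of the handlebody-knot.

\begin{theorem}\label{thm:volume}
Let $H$ and $H'$ be hyperbolic handlebody-knots.
If $\Phi_{\theta_p}(H)=\Phi_{\theta_p}(H')$ for all but finitely many
primes $p$, then $H$ and $H'$ have the same volume.
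For given $H$, the exteriors of all such $H'$ fall into finitely many
homeomorphism types.
\end{theorem}

\begin{proof}
Let $E$ and $E'$ be the exteriors.
The double $DE$ is a closed hyperbolic manifold of volume $2\Vol(E)$.
Its holonomy lifts to $SL(2;\C)$ \cite{Culler}, and by rigidity it is
conjugate into $SL(2;\overline{\Q})$.
No representation of $\pi_1(DE)$ in $SL(2;\C)$ has larger volume than
the holonomy \cite{BCG}.
Hence
\[ 2\Vol(E)=\max\{\Vol(\sigma)\mid
\sigma:\pi_1(DE)\to SL(2;\overline{\Q})\}, \]
and similarly for $E'$.
By Corollary~\ref{cor:double}, we have $\Omega_p(DE)=\Omega_p(DE')$ for
all but finitely many $p$.
By Proposition~\ref{prop:arithmetic}, applied in both directions, the
two sets of volumes coincide.
Thus $\Vol(E)=\Vol(E')$.

By the theorem of J{\o}rgensen and Thurston \cite{Thurston}, only
finitely many closed hyperbolic $3$-manifolds have a given volume.
Each of them has a finite isometry group, and $E'$ is the quotient of
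$DE'$ by an isometric involution.
This proves the last assertion.
\end{proof}

\begin{thebibliography}{000}

\bibitem{BGK}
G.~Banaszak, W.~Gajda and P.~Kraso\'n,
\textit{A support problem for $K$-groups of number fields},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 185--190.

\bibitem{BCG}
G.~Besson, G.~Courtois and S.~Gallot,
\textit{In\'egalit\'es de Milnor--Wood g\'eom\'etriques},
Comment. Math. Helv. \textbf{82} (2007), 753--803.

\bibitem{CGZ}
F.~Calegari, S.~Garoufalidis and D.~Zagier,
\textit{Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), 383--426.

\bibitem{CJKLS}
J.~S.~Carter, D.~Jelsovsky, S.~Kamada, L.~Langford and M.~Saito,
\textit{Quandle cohomology and state-sum invariants of knotted curves
and surfaces},
Trans. Amer. Math. Soc. \textbf{355} (2003), 3947--3989.

\bibitem{Culler}
M.~Culler,
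\textit{Lifting representations to covering groups},
Adv. Math. \textbf{59} (1986), 64--70.

\bibitem{EGA}
A.~Grothendieck,
\textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme
partie},
Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Hempel}
J.~Hempel,
\textit{Residual finiteness for $3$-manifolds},
in: Combinatorial Group Theory and Topology, Ann. of Math. Stud.
\textbf{111}, pp.~379--396, 1987.

\bibitem{InoueKabaya}
A.~Inoue and Y.~Kabaya,
\textit{Quandle homology and complex volume},
Geom. Dedicata \textbf{171} (2014), 265--292.

\bibitem{Ishii}
A.~Ishii,
\textit{Moves and invariants for knotted handlebodies},
Algebr. Geom. Topol. \textbf{8} (2008), 1403--1418.

\bibitem{IIJO}
A.~Ishii, M.~Iwakiri, Y.~Jang and K.~Oshiro,
\textit{A $G$-family of quandles and handlebody-knots},
Illinois J. Math. \textbf{57} (2013), 817--838; arXiv:1205.1855.

\bibitem{IKMS}
A.~Ishii, K.~Kishimoto, H.~Moriuchi and M.~Suzuki,
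\textit{A table of genus two handlebody-knots up to six crossings},
J. Knot Theory Ramifications \textbf{21} (2012), 1250035.

\bibitem{INO}
A.~Ishii, R.~Nikkuni and K.~Oshiro,
\textit{On calculations of the twisted Alexander ideals for spatial
graphs, handlebody-knots and surface-links},
arXiv:1503.07969.

\bibitem{JacoShalen}
W.~Jaco and P.~Shalen,
\textit{Seifert fibered spaces in $3$-manifolds},
Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{Johannson}
K.~Johannson,
\textit{Homotopy equivalences of $3$-manifolds with boundaries},
Lecture Notes in Math. \textbf{761}, Springer, 1979.

\bibitem{JohnsonMillson}
D.~Johnson and J.~J.~Millson,
\textit{Deformation spaces associated to compact hyperbolic manifolds},
in: Discrete Groups in Geometry and Analysis, Progr. Math. \textbf{67},
pp.~48--106, 1987.

\bibitem{Joyce}
D.~Joyce,
\textit{A classifying invariant of knots, the knot quandle},
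J. Pure Appl. Algebra \textbf{23} (1982), 37--65.

\bibitem{Koiran}
P.~Koiran,
\textit{Hilbert's Nullstellensatz is in the polynomial hierarchy},
J. Complexity \textbf{12} (1996), 273--286.

\bibitem{KM}
P.~B.~Kronheimer and T.~S.~Mrowka,
\textit{Dehn surgery, the fundamental group and $SU(2)$},
Math. Res. Lett. \textbf{11} (2004), 741--754.

\bibitem{Kuperberg}
G.~Kuperberg,
\textit{Knottedness is in NP, modulo GRH},
Adv. Math. \textbf{256} (2014), 493--506; arXiv:1112.0845.

\bibitem{Levine}
M.~Levine,
\textit{The indecomposable $K_3$ of fields},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{22} (1989), 255--344.

\bibitem{Liu}
Y.~Liu,
\textit{Finite quotients, arithmetic invariants, and hyperbolic volume},
arXiv:2105.01022.

\bibitem{LongNiblo}
D.~D.~Long and G.~A.~Niblo,
\textit{Subgroup separability and $3$-manifold groups},
Math. Z. \textbf{207} (1991), 209--215.

\bibitem{Matveev}
S.~V.~Matveev,
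\textit{Distributive groupoids in knot theory},
Mat. Sb. (N.S.) \textbf{119(161)} (1982), 78--88.

\bibitem{MerkurjevSuslin}
A.~S.~Merkurjev and A.~A.~Suslin,
\textit{The group $K_3$ for a field},
Math. USSR-Izv. \textbf{36} (1991), 541--565.

\bibitem{Morgan}
J.~W.~Morgan,
\textit{On Thurston's uniformization theorem for three-dimensional
manifolds},
in: The Smith Conjecture, pp.~37--125, Academic Press, 1984.

\bibitem{Murao}
T.~Murao,
\textit{The tunnel number and the cutting number with constituent
handlebody-knots},
arXiv:1804.01884.

\bibitem{Myers}
R.~Myers,
\textit{Excellent $1$-manifolds in compact $3$-manifolds},
Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{Nosaka}
T.~Nosaka,
\textit{Quandle cocycles from invariant theory},
Adv. Math. \textbf{245} (2013), 423--438.

\bibitem{NosakaIII}
T.~Nosaka,
\textit{Twisted cohomology pairings of knots III; triple cup products},
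arXiv:1808.08532.

\bibitem{Rong}
Y.~Rong,
\textit{Degree one maps between geometric $3$-manifolds},
Trans. Amer. Math. Soc. \textbf{332} (1992), 411--436.

\bibitem{SilverWilliams}
D.~S.~Silver and S.~G.~Williams,
\textit{Twisted Alexander polynomials detect the unknot},
Algebr. Geom. Topol. \textbf{6} (2006), 1893--1901.

\bibitem{Soule}
C.~Soul\'e,
\textit{$K$-th\'eorie des anneaux d'entiers de corps de nombres et
cohomologie \'etale},
Invent. Math. \textbf{55} (1979), 251--295.

\bibitem{Thurston}
W.~P.~Thurston,
\textit{The geometry and topology of three-manifolds},
lecture notes, Princeton University, 1979.

\bibitem{Waldhausen}
F.~Waldhausen,
\textit{Heegaard-Zerlegungen der $3$-Sph\"are},
Topology \textbf{7} (1968), 195--203.

\bibitem{Yanagida}
K.~Yanagida,
\textit{Parabolic Dijkgraaf--Witten invariants of links in the
$3$-sphere},
arXiv:2502.11776.

\bibitem{Zentner}
R.~Zentner,
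\textit{Integer homology $3$-spheres admit irreducible representations
in $SL(2,\C)$},
Duke Math. J. \textbf{167} (2018), 1643--1712.

\end{thebibliography}
\end{document}
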